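\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rP}{\mathrm P}

\title[Viscosity limits of inertial modes]
{Viscosity limits of inertial modes in a rotating spheroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of the linearized Navier--Stokes equations in a rotating
spheroid with no-slip walls as the viscosity $\nu$ tends to $0$. The inviscid limit is a
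0th order operator with dense point spectrum. For the ball, and for all but countably
many spheroids, we prove that every nonzero inviscid eigenvalue $\lambda$ is the limit of
viscous eigenvalues $\lambda-i\sqrt\nu\,g+o(\sqrt\nu)$, where $g$ is given by the boundary
layer formula proposed by Greenspan in 1964. We also prove that no other eigenvalue with
the same azimuthal wave number lies within $O(\sqrt\nu)$ of $\lambda$. Both statements
follow from norm convergence of a rescaled resolvent.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of a small viscosity on the eigenvalues of a rotating
fluid. Without viscosity, small oscillations of such a fluid are governed by a
self-adjoint operator of order $0$, whose eigenfunctions are called inertial modes.
Colin de Verdi\`ere and Saint-Raymond \cite{CS} and Dyatlov and Zworski \cite{DZ} analysed
microlocal models of these operators, and Dyatlov, Wang and Zworski \cite{DWZ} treated
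planar containers. Galkowski and Zworski \cite{GZ} added viscosity. For analytic models on
tori they showed that the eigenvalues of $P+i\nu\Delta$ converge to resonances of $P$.
Wang \cite{Wang} found that a simple embedded eigenvalue, with normalized eigenfunction
$u$, then moves by $-i\nu\|\nabla u\|^2$ to first order. For analytic planar containers
with no-slip walls, J\'ez\'equel and Wang \cite{JW} proved that there are no viscous
eigenvalues near a Morse--Smale frequency. These three results rely on an escape function,
which makes the inviscid problem Fredholm after a complex deformation.

The containers in which inertial modes are most used are balls and spheroids. There the
inviscid eigenvalues are dense and no escape function is available. Greenspan
\cite{G64,G65} and Kudlick \cite{Kud} predicted that a no-slip wall moves each eigenvalue
by $\sqrt\nu$ times an explicit boundary integral, see also \cite[Chapter 2]{G68} and
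\cite{ZLE}. The prediction agrees with computations \cite{HK}, but to our knowledge it has
not been proved for any mode of any spheroid. One obstacle is that the boundary layer
expansion breaks down on two circles, the critical latitudes \cite{SR}. A more serious one
is that the viscous operator is not self-adjoint, so an approximate eigenfunction need not
be close to a true one. Rigorous work on Ekman layers, such as \cite{GM,Ma,CFG}, concerns
the initial value problem, between flat plates or for geostrophic data, and does not
locate eigenvalues.

We prove Greenspan's formula. The critical latitudes turn out to supply the compactness
that replaces the escape function. In terms of the pressure on the wall, the damping of a
wave is an integral with the weight $|\theta-\theta_\lambda|^{-3/2}$, where $\theta_\lambda$
is the critical colatitude. This weight is not integrable, so a weakly damped wave of
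short wavelength must have a pressure that avoids $\theta_\lambda$. But the modes with
frequency very close to $\lambda$ form a series with large gaps, and such a series cannot
avoid a point. The gaps exist unless $\theta_\lambda$ satisfies an arithmetic condition,
and we show that the nonzero eigenvalues of the ball never satisfy it.

\subsection{Main results.}
Let $c>0$ and $\Omega=\{x_1^2+x_2^2+c^{-2}x_3^2<1\}$. In suitable units the linearized
equations in the rotating frame are
\begin{equation}\label{ns}
\partial_tu+e_3\times u+\nabla p=\nu\Delta u,\qquad \operatorname{div}u=0,\qquad
u|_{\partial\Omega}=0 .
\end{equation}
Let $\cH\subset L^2(\Omega;\mathbb C^3)$ be the space of divergence free fields tangent to
$\partial\Omega$, and let $\PP$ be the orthogonal projection onto $\cH$. We put
\[
Ju=-ie_3\times u,\qquad P=\PP J,\qquad A=-\PP\Delta,\qquad P(\nu)=P-i\nu A,
\]
where $A$ has domain $D(A)=\cH\cap H^2\cap H^1_0$. Then \eqref{ns} reads
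$\partial_tu=-iP(\nu)u$. The operator $P$ is self-adjoint on $\cH$, and for $\nu>0$ the
operator $P(\nu)$ has discrete spectrum in the lower half plane.

Fix $m\in\ZZ$. Let $\cH_m\subset\cH$ consist of the fields whose cylindrical components
depend on the longitude $\varphi$ through the factor $e^{im\varphi}$. Both $P$ and $P(\nu)$
preserve $\cH_m$, and \emph{we restrict them to this space throughout}. For
$\lambda\in(-1,1)$ let $E=\ker(P-\lambda)$ and let $\Pi$ be the orthogonal projection onto
$E$. This space is spanned by polynomial fields, see \S\ref{modes}.

Let $\bn=(n_1,n_2,n_3)$ be the outer unit normal. For a field $w$ tangent to
$\partial\Omega$ we write $w^\pm=\frac12(w\mp i\,\bn\times w)$. Greenspan's form is defined
on polynomial fields $u,v\in E$ by
\begin{equation}\label{form}
\cG(u,v)=\sum_\pm\int_{\partial\Omega}\omega_\pm\,u^\pm\cdot\overline{v^\pm}\,dS,\qquad
\omega_\pm=\sqrt{i\kappa_\pm},\qquad \kappa_\pm=\pm n_3-\lambda,
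\end{equation}
with $\Re\omega_\pm\geq0$. Let $G$ be the operator on $E$ with
$\langle Gu,v\rangle=\cG(u,v)$. If $\dim E=\infty$, this means the operator of the closure
of the form, see Lemma \ref{lG}.

We parametrize $\partial\Omega$ by the unit sphere $\mathbb S^2$, as
$(\sin\theta\cos\varphi,\sin\theta\sin\varphi,c\cos\theta)$. The function $\kappa_+$
vanishes exactly at the \emph{critical colatitude} $\theta=\theta_\lambda$, where
\[
\cos\theta_\lambda=\frac{c\lambda}{\sqrt{1-\lambda^2+c^2\lambda^2}} .
\]
We call $\lambda$ \emph{exceptional} if $\theta_\lambda/\pi$ is a rational number whose
denominator, in lowest terms, is $2$ modulo $4$. In particular $0$ is exceptional.

\begin{theo}\label{t1}
Suppose that $\lambda\in(-1,1)$ is not exceptional. Then $G$ has compact resolvent. It has
$\dim E$ eigenvalues $g_j$, counted with algebraic multiplicity, and $\Re g_j>0$. As
$\nu\to0+$ the following statements hold.
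\begin{enumerate}
\item If $g\in\mathbb C$ is not an eigenvalue of $G$, then
\[
\sqrt\nu\,\big(P(\nu)-\lambda+i\sqrt\nu\,g\big)^{-1}\longrightarrow i(G-g)^{-1}\Pi
\]
in the operator norm on $\cH_m$.
\item (Greenspan's formula) Let $R>0$ be different from every $|g_j|$. For small $\nu$ the
eigenvalues of $P(\nu)$ in the disc $|z-\lambda|<R\sqrt\nu$, counted with algebraic
multiplicity, are exactly
\begin{equation}\label{green}
\lambda_j(\nu)=\lambda-i\sqrt\nu\,g_j+o(\sqrt\nu),\qquad |g_j|<R .
\end{equation}
The Riesz projections converge in norm to those of $G$. If $E$ is spanned by one unit
vector $u$, there is a single number $g_j$, and it equals $\cG(u,u)$.
\item Suppose in addition that $\theta_\lambda/\pi$ is irrational. If $z_\nu$ is a sequence
of eigenvalues of $P(\nu)$ with $\Re z_\nu\to\lambda$ and $\Im z_\nu=O(\sqrt\nu)$, then
$z_\nu-\lambda=O(\sqrt\nu)$. So $z_\nu$ is one of the eigenvalues \eqref{green}.
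\end{enumerate}
\end{theo}

\noindent\textbf{Remark.} The case $E=\{0\}$ is included. At such a frequency there are no
viscous eigenvalues within $O(\sqrt\nu)$ and the resolvent is $o(\nu^{-1/2})$, although the
eigenvalues of $P$ are dense.

The second theorem shows that the hypothesis holds at the eigenvalues.

\begin{theo}\label{t2}
Let $\lambda\neq0$ be an eigenvalue of $P$ on $\cH_m$. Then $\lambda$ is not exceptional in
each of the following cases:
\begin{enumerate}
\item $m=0$;
\item $\Omega$ is the ball;
\item $c$ is transcendental and $m\neq0$. In this case $\lambda$ is moreover simple and
$\theta_\lambda/\pi$ is irrational.
\end{enumerate}
\end{theo}

Thus \eqref{green} holds at every nonzero inertial frequency of the ball and of every
spheroid with transcendental axis ratio. We do not obtain a rate for the remainder in
\eqref{green}, and we do not treat exceptional frequencies or triaxial ellipsoids.

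\subsection{Examples}
Both examples are in the ball.

\noindent\textbf{Example 1} (The spin-over mode).
Let $a=(1,-i,0)/\sqrt2$ and $u=a\times x\in\cH_{-1}$. Then $Pu=\frac12u$,
$\|u\|^2=8\pi/15$, and $|u^\pm|^2=(1\pm n_3)^2/4$ on the sphere. Here
$\theta_\lambda=\pi/3$, which is not exceptional.

This eigenvalue is simple. Indeed, let $\rP_n$ be the Legendre polynomials. By \eqref{disp}
below, $\frac12$ is an eigenvalue of index $n\geq2$ exactly when
$2\rP_{n-1}(\frac12)+(3n+2)\rP_n(\frac12)=0$. This holds for $n=2$ and fails for $n=3$.
Stieltjes' estimate \cite[\S8.21]{Sz} gives
\[
\rP_n(\tfrac12)=C_n\big(\cos(\tfrac{n\pi}3-\tfrac\pi{12})+r_n\big),\qquad
|r_n|\leq\frac1{\sqrt3(2n+3)},\qquad \frac{C_n}{C_{n-1}}=\frac{2n}{2n+1}.
\]
The cosine has modulus larger than $0.258$. Hence
$|\rP_n(\frac12)|>\frac17|\rP_{n-1}(\frac12)|$ for $n\geq4$, and the condition fails again.

So $P(\nu)$ has a simple eigenvalue $\frac12-i\sqrt\nu\,g+o(\sqrt\nu)$ with
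\[
g=\frac{15}8\int_{-1}^1\sqrt{i(t-\tfrac12)}\,(1+t)^2\,dt
=\frac3{56}\big(19(1+i)+9\sqrt3\,(1-i)\big).
\]
In the units of \cite{G68} this is the classical value $\sqrt2\,g\approx2.620+0.258\,i$.

\noindent\textbf{Example 2} (An exceptional frequency).
For $\lambda=0$ and $m=0$, the space $E$ consists of the flows $U(s)e_\varphi$, where
$s^2=x_1^2+x_2^2$. The operator $G$ is multiplication by $2^{-1/2}(1-s^2)^{-3/4}$. Its
resolvent is not compact, so it is not a norm limit of compact operators. Thus some
frequencies must be excluded from Theorem \ref{t1}.

\subsection{Organization of the paper}
In \S\ref{pre} we recall the inertial modes and prove an a priori estimate.
In \S\ref{layer} we derive the boundary layer equation for an arbitrary quasimode.
In \S\ref{comp} we show that quasimodes are precompact, which is the main step.
Theorem \ref{t1} is proved in \S\ref{pf1} and Theorem \ref{t2} in \S\ref{pf2}.

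\section{Preliminaries}\label{pre}

\subsection{Inertial modes}\label{modes}
For $v\in\cH$ we define the pressure $\fp(v)\in H^1(\Omega)$ by
\[
Jv=Pv+\nabla\fp(v),
\]
with mean zero on $\mathbb S^2$. Clearly $\|\nabla\fp(v)\|\leq\|v\|$. Let $L_n$ be the
associated Legendre function of degree $n$ and order $|m|$. Let $Y_n$ be the multiple of
$L_n(\cos\theta)e^{im\varphi}$ with norm $1$ in $L^2(\mathbb S^2)$. We write
$\rho(\theta)=\sqrt{\cos^2\theta+c^2\sin^2\theta}$.

We use the following classical description. The modes are due to Bryan \cite{Br}, see also
\cite{G68,ZLE}. For completeness and for the statement about $\PP$ we refer to
\cite{BR,Iv,CV}.

\begin{prop}\label{basis}
The projection $\PP$ maps polynomial fields to polynomial fields without raising the
degree. The space $\cH_m$ has an orthonormal basis of eigenfunctions $e_{n,j}$ of $P$,
$n>|m|$, such that those with $n\leq N$ span the polynomial fields of degree less than $N$
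in $\cH_m$. For fixed $n$ the eigenvalues $\lambda_{n,j}$ are distinct. They are the
solutions $\lambda\in(-1,1)$ of
\begin{equation}\label{disp}
D_n(\sigma):=(1-\sigma^2)L_n'(\sigma)+m\rho(\theta_\lambda)L_n(\sigma)=0,\qquad
\sigma=\cos\theta_\lambda .
\end{equation}
The pressure $\fp(e_{n,j})$ is a polynomial of degree at most $n$. Its boundary value is
$\ell_{n,j}Y_n$ with $\ell_{n,j}\neq0$.
\end{prop}

Put $k_n=n+\frac12$ and $\phi_m=\frac{|m|\pi}2-\frac\pi4$. For $\theta$ in a compact subset
of $(0,\pi)$, Laplace's formula \cite[Chapter 8]{Sz} reads
\begin{equation}\label{lap}
\sqrt{\sin\theta}\;Y_n=\pm\pi^{-1}e^{im\varphi}\big(\cos(k_n\theta+\phi_m)+O(1/n)\big).
\end{equation}
It can be differentiated, each derivative of the remainder costing a factor $n$.

\begin{lemm}\label{lspace}
Every $\lambda\in(-1,1)\setminus\{0\}$ has a neighborhood $I$ such that, for
$\lambda_{n,j},\lambda_{n,j'}\in I$ with $j\neq j'$,
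\begin{gather}
\dist\big(k_n\theta_{\lambda_{n,j}}+\phi_m,\pi\ZZ\big)\leq \frac Cn,\qquad
|\lambda_{n,j}-\lambda_{n,j'}|\geq\frac1{Cn},\label{space}\\
C^{-1}\leq n|\ell_{n,j}|\leq C.\label{ell}
\end{gather}
\end{lemm}

\begin{proof}
It suffices to consider large $n$. By \eqref{lap}, equation \eqref{disp} takes the form
$\sin(k_n\theta_\lambda+\phi_m)=O(1/n)$, with a remainder whose derivative is $O(1)$. This
gives \eqref{space}.

For \eqref{ell} we use Bryan's solutions. For any $\lambda\in I$ define $\xi,\eta$ by
\[
(1-\sigma^2)(x_1^2+x_2^2)=(1-\xi^2)(1-\eta^2),\qquad \sigma x_3=c\,\xi\eta .
\]
On $\partial\Omega$ we have $\xi=\sigma$ and $\eta=\cos\theta$. The function
$q=L_n(\xi)L_n(\eta)e^{im\varphi}$ is a polynomial in $x$, and the field
$v=(J-\lambda)^{-1}\nabla q$ is divergence free. With $Y=L_n(\cos\theta)e^{im\varphi}$, on
the boundary
\[
q=L_n(\sigma)Y,\qquad
v\cdot\bn\,dS=-\frac{c\,D_n(\sigma)}{(1-\lambda^2)\rho(\theta_\lambda)}\,Y
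\sin\theta\,d\theta\,d\varphi .
\]
Differentiating in $\lambda$ gives $v=(J-\lambda)\dot v-\nabla\dot q$. At a root of $D_n$
we have $v\in\cH$, and therefore
\[
\|v\|^2=\langle\dot v,\nabla q\rangle=\int_{\partial\Omega}(\dot v\cdot\bn)\,\bar q\,dS .
\]
At such a root, Legendre's equation gives $D_n'(\sigma)=-(n(n+1)+O(1))L_n(\sigma)$. Hence
$\|v\|^2$ is comparable to $n^2\|q\|^2_{L^2(\mathbb S^2)}$, which is \eqref{ell}.
\end{proof}

\subsection{Polynomial inequalities}
On the unit ball, the form $\int(|\nabla h|^2-|x\cdot\nabla h|^2)\,dx$ is diagonalized by
the orthogonal polynomials, with eigenvalue $n(n+3)$ in degree $n$. Its integrand equals
$(1-|x|^2)|\nabla h|^2+|x\times\nabla h|^2$. An affine change of variables gives two
consequences in $\Omega$.

First, let $d$ be the distance to $\partial\Omega$, and let $W$ be a smooth vector field
on $\overline\Omega$ tangent to $\partial\Omega$. If $h$ is a polynomial of degree at most
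$N$, with $N\geq1$, then
\begin{equation}\label{bern}
\|d^{1/2}\nabla h\|+\|Wh\|\leq C_WN\|h\| .
\end{equation}
Second, any $h\in H^1(\Omega)$ is within $CN^{-1}\|\nabla h\|$ of a polynomial of degree
less than $N$. Applying $\PP$ and using Proposition \ref{basis}, we find
\begin{equation}\label{jack}
\sum_{n>N}\sum_j|\langle u,e_{n,j}\rangle|^2\leq CN^{-2}\|\nabla u\|^2,\qquad
u\in\cH_m\cap H^1 .
\end{equation}

\subsection{Quasimodes}
By a \emph{quasimode} we mean a sequence $\nu\to0$, together with real numbers
$\lambda_\nu\to\lambda$ and fields $u=u_\nu\in D(A)\cap\cH_m$, such that
\[
\|u\|=O(1),\qquad f:=(P(\nu)-\lambda_\nu)u=O(\sqrt\nu)\ \text{ in }L^2 .
\]
We use the standard facts that $\|u\|_{H^2}\leq C\|Au\|$, that $\PP$ is bounded on $H^1$,
and that $\|h\|^2_{L^2(\partial\Omega)}\leq C\|h\|\,\|h\|_{H^1}$.

\begin{lemm}\label{lapriori}
A quasimode satisfies
\[
\|\nabla u\|=O(\nu^{-1/4}),\qquad \|u\|_{H^2}=O(\nu^{-3/4}),\qquad
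\|(P-\lambda_\nu)u\|=O(\nu^{1/4}).
\]
Moreover
\begin{equation}\label{mom}
(J-\lambda_\nu)u+i\nu\Delta u-\nabla p=f,\qquad \|p-\fp(u)\|_{H^1(\Omega)}=O(\nu^{1/4}).
\end{equation}
\end{lemm}

\begin{proof}
The first bound follows from $\nu\|\nabla u\|^2=-\Im\langle f,u\rangle$. Let
$r=(P-\lambda_\nu)u=f+i\nu Au$ and $B=\|r\|+\|f\|$. Then $\nu\|Au\|\leq B$ and
$\|r\|_{H^1}\leq C\|\nabla u\|$. For $v\in\cH\cap H^1$ we have
\begin{equation}\label{ibp}
\langle Au,v\rangle=\langle\nabla u,\nabla v\rangle
-\int_{\partial\Omega}\partial_\bn u\cdot\bar v\,dS .
\end{equation}
Taking $v=r$ and using the trace inequality for $\nabla u$ and for $r$, we get
\[
\|r\|^2\leq\|f\|B+C\nu\|\nabla u\|^2+C\sqrt\nu\,\|\nabla u\|B .
\]
Hence $B\leq C(\|f\|+\sqrt\nu\|\nabla u\|)=O(\nu^{1/4})$, which gives the other two bounds.
Finally \eqref{mom} holds with $\nabla(p-\fp(u))=i\nu(1-\PP)\Delta u$.
\end{proof}

\section{The boundary layer}\label{layer}

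Fix a quasimode. In this section $L\geq1$, $M\geq 1$ and $\epsilon\in(0,1)$ are
parameters. The symbols $O$ and $o$ refer to $\nu\to0$ with these parameters fixed, while
constants written as $C$ do not depend on them.

For a function $h$ on $\Omega$ we put
\[
\tilde h(y,x')=h\big(x'-\sqrt\nu\,y\,\bn(x')\big),\qquad
(y,x')\in S_L:=(0,L)\times\partial\Omega .
\]
For small $\nu$ we have $\|\tilde h\|_{L^2(S_L)}\leq2\nu^{-1/4}\|h\|$. We write
$\nabla_\tau$ for the gradient in $x'$. Let $U=\tilde u$. Then $U|_{y=0}=0$, and Lemma
\ref{lapriori} gives, with norms in $L^2(S_L)$,
\begin{equation}\label{Ub}
\|\partial_yU\|+\|\partial_y^2U\|+\|\nu\widetilde{\Delta u}\|\leq C,\qquad
\|U\|=O(1),\qquad \|\nabla_\tau U\|=O(\nu^{-1/2}).
\end{equation}
Let $\kappa$ be the Hermitian map which multiplies $w^\pm$ by $\kappa_\pm$ and annihilates
$\bn$. If $w$ is tangent, the tangential part of $(J-\lambda)w$ is $\kappa w$.

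We call a $\nu$-dependent tangent field $\Phi$, on $S_L$ or on $\partial\Omega$,
\emph{admissible} if $\|\Phi\|_{L^2}=O(1)$ and $\|\nabla_\tau\Phi\|_{L^2}=O(\nu^{-1/4})$.
From now on $\nabla_\tau p$ denotes the gradient of the boundary value of $p$. It lies in
$H^{-1/2}(\partial\Omega)$ and does not depend on $y$.

\begin{lemm}\label{lek}
If $\Phi$ is admissible on $S_L$, then
\[
\langle\nu\widetilde{\Delta u}-\partial_y^2U,\Phi\rangle=o(1),\qquad
\langle i\partial_y^2U+\kappa U-\nabla_\tau p,\Phi\rangle=o(1).
\]
Moreover $U\cdot\bn=O(\sqrt\nu)$ in $X:=L^2((0,L);H^{-1}(\partial\Omega))$.
\end{lemm}

\begin{proof}
Terms which are $O(\sqrt\nu)$ in $X$ contribute $O(\nu^{1/4})$ to a pairing with $\Phi$. In
normal coordinates, $\nu\widetilde{\Delta u}-\partial_y^2U$ is the sum of
$O(\sqrt\nu)\partial_yU$ and of $\nu$ times a second order tangential operator applied to
$U$. By \eqref{Ub} it is $O(\sqrt\nu)$ in $X$. This is the first claim.

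Since $\operatorname{div}u=0$, the function $\partial_y(U\cdot\bn)$ is $\sqrt\nu$ times a
first order tangential operator applied to $U$. This gives the last claim.

We have $\tilde f=O(\nu^{1/4})$ in $L^2(S_L)$. So \eqref{mom} and \eqref{Ub} show that
$\widetilde{\nabla p}=O(1)$ in $L^2(S_L)$. Integrating in $y$, we find that $\tilde p$
differs from the boundary value of $p$ by $O(\sqrt\nu)$ in $L^2(S_L)$. Hence the tangential
part of $\widetilde{\nabla p}$ differs from $\nabla_\tau p$ by $O(\sqrt\nu)$ in $X$. The
second claim now follows by pairing \eqref{mom} with $\Phi$.
\end{proof}

The next lemma shows that one polarization of the pressure gradient is small at each
critical latitude.

\begin{lemm}\label{lw}
If $\phi$ is admissible on $\partial\Omega$, then
\[
|\langle\nabla_\tau p,\phi\rangle|\leq
C\big\|(\kappa^2+\epsilon^2)^{3/8}\phi\big\|_{L^2(\partial\Omega)}+o(1).
\]
\end{lemm}

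\begin{proof}
Let $b=(\kappa^2+\epsilon^2)^{1/4}$. Choose $\zeta\in C_c^\infty((0,1))$ with $\int\zeta=1$,
and put $\zeta_1(t)=\int_t^\infty\zeta$. The field $\Phi=b\,\zeta(by)\phi$ is admissible
with $L=\epsilon^{-1/2}$, and $\int\Phi\,dy=\phi$. We apply Lemma \ref{lek} and integrate
by parts in $y$, using $U|_{y=0}=0$:
\[
\langle\nabla_\tau p,\phi\rangle
=-i\langle\partial_yU,b^2\zeta'(by)\phi\rangle
+\langle\partial_yU,\kappa\,\zeta_1(by)\phi\rangle+o(1).
\]
Since $|\kappa|\leq b^2$, both test fields have norm at most $C\|b^{3/2}\phi\|$. Now use
\eqref{Ub}.
\end{proof}

Lemma \ref{lapriori} gives $\nu Au=O(\nu^{1/4})$. This just fails to be enough, because
polynomials of degree $\nu^{-1/4}$ resolve a layer of thickness $\sqrt\nu$. We need the
following improvement.

\begin{lemm}\label{lgain}
Let $v=v_\nu\in\cH_m$ be polynomial of degree at most $M\nu^{-1/4}$, with $\|v\|\leq1$ and
$\|(P-\lambda)v\|\to0$. Then $\nu\langle Au,v\rangle=o(\nu^{1/4})$.
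\end{lemm}

\begin{proof}
Let $\chi\in C_c^\infty((-1,1);[0,1])$ be equal to $1$ on $[-\frac12,\frac12]$, and put
$\chi_L=\chi(d/(L\sqrt\nu))$. We have $\langle Au,v\rangle=-\langle\Delta u,v\rangle$.
Integrating by parts and using \eqref{bern}, we find
\begin{equation}\label{outer}
\nu^{3/4}|\langle\Delta u,(1-\chi_L)v\rangle|\leq C\big(ML^{-1/2}+L^{-1}\big).
\end{equation}

For the remaining part put $V=\nu^{1/4}\tilde v$. Then $\|V\|_{L^2(S_L)}\leq2$, and
$\|\nabla_\tau V\|=O(\nu^{-1/4})$ by \eqref{bern}. Since $v$ is divergence free and tangent
to the boundary, it follows that $V\cdot\bn=O(\nu^{1/4})$ in $L^2(S_L)$.

Let $W$ be a smooth vector field tangent to the boundary. Then $\|W\fp(v)\|=O(1)$.
Applying \eqref{bern} to the polynomial $\nabla\fp(v)$ gives
$\|\nabla W\fp(v)\|=O(\nu^{-1/4})$. By the trace inequality on the surfaces
$d=\mathrm{const}$, the tangential part of $\nu^{1/4}\widetilde{\nabla\fp(v)}$ is
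$O(\nu^{1/8})$ in $L^2(S_L)$. Therefore the identity
$(J-\lambda)v=\nabla\fp(v)+(P-\lambda)v$ gives
\[
\kappa V=o(1)\quad\text{in }L^2(S_L).
\]
Let $V_\tau$ be the tangential part of $V$, and put
$\Phi=\chi(y/L)\chi(\kappa/\epsilon)V_\tau$. This field is admissible, and both
$\chi(y/L)V-\Phi$ and $\kappa\Phi$ are $o(1)$ in $L^2(S_L)$. By \eqref{Ub} and Lemma
\ref{lek},
\[
\nu^{3/4}\langle\Delta u,\chi_Lv\rangle
=\langle\nu\widetilde{\Delta u},\Phi\rangle+o(1)
=-i\Big\langle\nabla_\tau p,\int_0^L\Phi\,dy\Big\rangle+o(1).
\]
By Lemma \ref{lw} this is at most $C\epsilon^{3/4}L^{1/2}+o(1)$ in modulus. We combine this
with \eqref{outer}, and let first $\nu\to0$, then $\epsilon\to0$, then $L\to\infty$.
\end{proof}

\section{Compactness of quasimodes}\label{comp}

\begin{prop}\label{pcomp}
Let $u_\nu$ be a quasimode. Suppose that $\theta_\lambda/\pi$ is irrational, or that
$\lambda$ is not exceptional and $\lambda_\nu=\lambda$. Then the sequence $u_\nu$ is
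precompact in $L^2(\Omega)$.
\end{prop}

\begin{proof}
Write $u=\sum a_{n,j}e_{n,j}$. Fix $M\geq1$ and put $N=M\nu^{-1/4}$. By \eqref{jack}, the
modes with $n>N$ carry mass at most $CM^{-2}$. It therefore suffices to show that, for
every sequence $n_1=n_1(\nu)\to\infty$,
\begin{equation}\label{goal}
\sum_{n_1<n\leq N}\sum_j|a_{n,j}|^2\longrightarrow0 .
\end{equation}
Let $p_*$ be the projection of the boundary value of $p$ onto the span of the $Y_n$ with
$n\leq2N$. On that span the $H^1$ norm is at most $CN^{1/2}$ times the $H^{1/2}$ norm. So
\eqref{mom} gives
\[
p_*=\sum_{n\leq2N}\sum_ja_{n,j}\ell_{n,j}Y_n+O(\nu^{1/8})\quad\text{in }H^1(\mathbb S^2).
\]

\noindent\textbf{Step 1.}
We reduce to at most one mode for each $n\leq2N$. The coefficients of
$r=(P-\lambda_\nu)u$ are $r_{n,j}=(\lambda_{n,j}-\lambda_\nu)a_{n,j}$. Call a mode with
$n\leq2N$ \emph{near} if $|\lambda_{n,j}-\lambda_\nu|\leq\nu^{1/16}$, and \emph{far}
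otherwise. By Lemma \ref{lapriori}, the far part of $u$ has norm $O(\nu^{3/16})$. Its
contribution to $p_*$ is $O(N^{1/2}\nu^{3/16})=o(1)$ in $H^1(\mathbb S^2)$.

We apply Lemma \ref{lgain} to the normalized near part of $r$. Since $r=f+i\nu Au$, this
gives
\[
\sum_{\rm near}|r_{n,j}|^2\leq\delta^4\nu^{1/2}\qquad\text{for some }0<\delta=\delta_\nu\to0 .
\]
Call a near mode \emph{resonant} if $|\lambda_{n,j}-\lambda_\nu|\leq\delta/n$. By
\eqref{space} there is at most one resonant mode for each $n$. Let $\sum'$ denote a sum
over the near modes that are not resonant. The spacing in \eqref{space} gives
$\sum_j'|\lambda_{n,j}-\lambda_\nu|^{-2}\leq Cn^2\delta^{-2}$. By the Cauchy--Schwarz
inequality,
\[
\sum_{n\leq2N}\Big(\sum_j{}'\,|a_{n,j}|\Big)^2
\leq CN^2\delta^{-2}\cdot\delta^4\nu^{1/2}=CM^2\delta^2\longrightarrow0 .
\]
In view of \eqref{ell}, these modes contribute $o(1)$ to $u$ in $L^2$ and to $p_*$ in $H^1$.

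Let $\mathcal R$ be the set of $n\leq2N$ that have a resonant mode. For $n\in\mathcal R$ we
drop the index $j$. We have shown that only $n\in\mathcal R$ matter in \eqref{goal}, and
that
\begin{equation}\label{pres}
p_*=\sum_{n\in\mathcal R}a_n\ell_nY_n+o(1)\quad\text{in }H^1(\mathbb S^2).
\end{equation}

\noindent\textbf{Step 2.}
By \eqref{space}, every $n\in\mathcal R$ satisfies
\begin{equation}\label{res}
\dist\big(k_n\theta_{\lambda_\nu}+\phi_m,\pi\ZZ\big)\leq C(\delta+1/n).
\end{equation}
Suppose that $\lambda_\nu=\lambda$ and that $\theta_\lambda/\pi=s/t$ in lowest terms. Then
the left side of \eqref{res} takes finitely many values. It vanishes only if
\[
(4n+2)s+(2|m|-1)t\equiv0\pmod 4 .
\]
This forces $t$ to be even, hence $s$ to be odd, and hence $t\equiv2\pmod4$. That case is
excluded. So $\mathcal R$ is bounded uniformly for small $\nu$, and \eqref{goal} follows.

From now on $\theta_\lambda/\pi$ is irrational. We subtract \eqref{res} for two indices and
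use $\theta_{\lambda_\nu}\to\theta_\lambda$. This shows that for every fixed $\Gamma$ and
all small $\nu$,
\begin{equation}\label{gap}
n,n'\in\mathcal R,\quad n>n_1,\quad n'\neq n\qquad\Longrightarrow\qquad|n-n'|>\Gamma .
\end{equation}

\noindent\textbf{Step 3.}
We test the pressure at the critical latitude. Let $\sigma=\cos\theta_\lambda$ and
$\epsilon\in(0,1)$. Choose a polynomial $w$ with
\[
\tfrac12(|x-\sigma|+\epsilon)^{-3/2}\leq w(x)\leq(|x-\sigma|+\epsilon)^{-3/2},\qquad
-1\leq x\leq1 .
\]
We regard $w=w(\cos\theta)$ as a function on $\mathbb S^2$, and we put
\[
Z_0=\sin\theta\,\partial_\theta,\qquad Z=Z_0+i\rho\,\partial_\varphi,\qquad
q=\sum_{n\in\mathcal R,\ n_1<n\leq N}a_n\ell_nY_n,\qquad h=wZ_0q .
\]
Pairings in this step are in $L^2(\mathbb S^2)$. By \eqref{ell}, $\|h\|=O(1)$ and
$\|\nabla h\|=O(N)$.

As a tangent vector on $\partial\Omega$, $Z=\rho\sin\theta\,(e_\theta+ie_\varphi)$. It is
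smooth, and $\bar Z=\bar Z^+$. So $\langle Zp,h\rangle$ is the pairing of $\nabla_\tau p$
with an admissible field $\phi=\phi^+$, which is a smooth multiple of $h\bar Z$. Since
$|\kappa_+|\leq C|\cos\theta-\sigma|$, Lemma \ref{lw} gives
\begin{equation}\label{upper}
|\langle Zp,h\rangle|\leq CQ^{1/2}+o(1),\qquad Q:=\langle wZ_0q,Z_0q\rangle,
\end{equation}
with $C$ independent of $\epsilon$.

We now compute the left side. The function $Z_0Y_n$ is a combination of $Y_{n\pm1}$, and
multiplication by $w$ shifts the index by at most $\deg w$. Hence $h$ involves only indices
tending to infinity, and $h\to0$ in $H^{-1/2}$. Since $Zp-Z_0p=-m\rho p$ is bounded in
$H^{1/2}$, we may replace $Z$ by $Z_0$. We may also replace $p$ by $p_*$, because
$\langle Z_0Y_{n'},wZ_0Y_n\rangle=0$ for $|n-n'|>\deg w+2$. By \eqref{pres} and
\eqref{gap} only diagonal terms remain:
\[
\langle Zp,h\rangle=Q+o(1),\qquad
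Q=\sum_{n\in\mathcal R,\ n_1<n\leq N}|a_n\ell_n|^2\langle wZ_0Y_n,Z_0Y_n\rangle .
\]
With \eqref{upper} this shows that $\limsup Q\leq C^2$. On the other hand, \eqref{lap} gives
\[
\liminf_{n\to\infty}n^{-2}\langle wZ_0Y_n,Z_0Y_n\rangle\geq
\frac1\pi\int_0^\pi w(\cos\theta)\sin^2\theta\,d\theta\geq C^{-1}\epsilon^{-1/2}.
\]
By \eqref{ell}, the upper limit of the sum in \eqref{goal} is at most $C\epsilon^{1/2}$.
Since $\epsilon$ is arbitrary, \eqref{goal} holds.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{pf1}

Let $\lambda$ be non-exceptional, and let $S$ be the set of $n$ for which \eqref{disp}
holds. The corresponding modes $e_n$ form an orthonormal basis of $E$. For
$u=\sum a_ne_n\in E$, the boundary value $\sum a_n\ell_nY_n$ of $\fp(u)$ lies in
$H^1(\partial\Omega)$ by \eqref{ell}. We define boundary values of $u$ by
\begin{equation}\label{trace}
u^\pm=\kappa_\pm^{-1}\big(\nabla_\tau\fp(u)\big)^\pm .
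\end{equation}
For polynomial $u$ these are the usual ones, because $(J-\lambda)u=\nabla\fp(u)$. Then
\eqref{form} defines a closed sectorial form on
\[
D(\cG)=\Big\{u\in E:\ \sum_\pm\int_{\partial\Omega}|\kappa_\pm|^{1/2}|u^\pm|^2\,dS<\infty\Big\}.
\]
If $\Re\cG(u,u)=0$, then $\fp(u)$ is constant on the boundary, and so $u=0$. Hence all
eigenvalues of $G$ have positive real part.

We expect $E$ to be finite dimensional, but we do not know this in general. It is a
question about common zeros of Legendre functions. The next lemma makes it unnecessary.

\begin{lemm}\label{lG}
The polynomial fields of $E$ are a core for $\cG$. The operator $G$ has compact resolvent,
and its generalized eigenvectors span a dense subspace of $E$.
\end{lemm}

\begin{proof}
We may assume that $S$ is infinite. Then $\theta_\lambda/\pi$ is irrational, by the
argument in Step 2 of \S\ref{comp}.

\noindent\textbf{Step 1.}
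We compare $\cG$ with a weighted norm of a sine series. Put $\psi=\theta-\theta_\lambda$,
and let $|\psi|\leq\psi_0$ with $\psi_0$ small. For $n\in S$ let $y$ be the multiple of
$\sqrt{\sin\theta}\,L_n(\cos\theta)$ with $y(\theta_\lambda)=1$. By Legendre's equation and
\eqref{disp},
\[
y''+k_n^2y=\frac{m^2-\frac14}{\sin^2\theta}\,y,\qquad
y'(\theta_\lambda)=\beta(\theta_\lambda),\qquad
\beta:=\tfrac12\cot\theta+\frac{m\rho}{\sin\theta}.
\]
Duhamel's formula gives $y'-\beta y=-k_n\sin(k_n\psi)+O(|\psi|)$, uniformly in $n$. We also
have $Z(ye^{im\varphi}/\sqrt{\sin\theta})=\sqrt{\sin\theta}\,(y'-\beta y)e^{im\varphi}$.
Summing over $n$, and using Lemma \ref{lspace} and \eqref{lap}, we obtain
\[
Z\fp(u)=\sqrt{\sin\theta}\,e^{im\varphi}\big(\Sigma(\psi)+O(|\psi|\,\|u\|)\big),\qquad
\Sigma(\psi)=\sum_{n\in S}\alpha_na_n\sin(k_n\psi).
\]
Here $C^{-1}\leq|\alpha_n|\leq C$, so the $L^2$ norm of $\Sigma$ over a period is comparable
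to $\|u\|$.

Now $|(\nabla_\tau\fp)^+|^2=|Z\fp|^2/(2\rho^2\sin^2\theta)$, and $\kappa_+$ has a simple
zero at $\psi=0$. So the part of $\cG(u,u)$ that comes from $u^+$ on $|\psi|\leq\psi_0$ is
\[
\int_{-\psi_0}^{\psi_0}(c_1+O(\psi))(1-i\sgn\psi)\,|\psi|^{-3/2}
\big|\Sigma+O(|\psi|\,\|u\|)\big|^2\,d\psi,\qquad c_1>0 .
\]
The same holds for $u^-$ near $\pi-\theta_\lambda$, with the series $\Sigma_-$ in which
$\alpha_n$ is replaced by $(-1)^n\alpha_n$. The rest of $\cG(u,u)$ is $O(\|u\|^2)$. Put
$\|\Sigma\|_*^2=\int_{-\psi_0}^{\psi_0}|\psi|^{-3/2}|\Sigma|^2\,d\psi$. We conclude that
\begin{equation}\label{equiv}
\Re\cG(u,u)+\|u\|^2\ \asymp\ \|\Sigma\|_*^2+\|\Sigma_-\|_*^2+\|u\|^2 .
\end{equation}
Since $|\Sigma|^2$ is even, the leading term of the imaginary part cancels. Thus for every
$\epsilon>0$,
\begin{equation}\label{thin}
|\Im\cG(u,u)|\leq\epsilon\Re\cG(u,u)+C_\epsilon\|u\|^2 .
\end{equation}

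\noindent\textbf{Step 2.}
We prove the statement about the core. Let $\chi\in C_c^\infty((-1,1))$ be even with
$\int\chi=1$. For $u\in D(\cG)$ and small $t>0$ put $u_t=\sum\hat\chi(tk_n)a_ne_n$. Its
coefficients decay rapidly, so $u_t$ is a limit of polynomial fields in the norm
\eqref{equiv}. The series associated with $u_t$ is the convolution $\Sigma_t$ of $\Sigma$
with $t^{-1}\chi(\cdot/t)$.

For $|\psi|\geq2t$ the weight changes by a bounded factor over the range of the
convolution. For $|\psi|\leq2t$ we use that $\Sigma_t$ is odd:
\[
|\Sigma_t(\psi)|\leq C|\psi|\,t^{-3/2}\|\Sigma\|_{L^2(-3t,3t)}
\leq C|\psi|\,t^{-3/4}\|\Sigma\|_* .
\]
Hence $\|\Sigma_t\|_*\leq C(\|\Sigma\|_*+\|u\|)$, and the same holds for $\Sigma_-$. So
$u_t$ is bounded in $D(\cG)$ and converges weakly to $u$. A weakly dense subspace is dense.

\noindent\textbf{Step 3.}
We claim that for each $h\geq1$ at most $Ch$ indices $n$ satisfy $n\in S$ and $n+h\in S$.
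We evaluate the Legendre functions at $\sigma$, and $\rho$ at $\theta_\lambda$. Condition
\eqref{disp} and the recurrence relation read
\begin{gather*}
(n+|m|)L_{n-1}=(n\sigma-m\rho)L_n,\\
(n-|m|+1)L_{n+1}=(2n+1)\sigma L_n-(n+|m|)L_{n-1}.
\end{gather*}
For $n\in S$ the first equation fixes the ratio $L_{n-1}/L_n$. We apply the recurrence $h$
times. The condition $n+h\in S$ then becomes the vanishing of a rational function of $n$ of
degree at most $Ch$, namely
\[
\Big(L_{n+h-1}-\frac{(n+h)\sigma-m\rho}{n+h+|m|}\,L_{n+h}\Big)\Big/L_n .
\]
As $n\to\infty$, the rational function representing $L_{n+j}/L_n$ tends to
$\cos j\theta_\lambda$. So the function above tends to
$\sin\theta_\lambda\sin h\theta_\lambda\neq0$. It is therefore not identically zero, and the
claim follows.

Let $\Gamma$ be large. After removing at most $C\Gamma^2$ elements of $S$, the remaining
frequencies $\pm k_n$ are $\Gamma$-separated. For $u$ in the span of the remaining modes,
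Ingham's inequality \cite{In} gives
\[
\int_{|\psi|<2\pi/\Gamma}|\Sigma|^2\,d\psi\geq C^{-1}\Gamma^{-1}\|u\|^2,\qquad\text{hence}
\qquad\|\Sigma\|_*^2\geq C^{-1}\Gamma^{1/2}\|u\|^2 .
\]
By \eqref{equiv} and the min-max principle, the $j$-th eigenvalue of the form
$\Re\cG+\|\cdot\|^2$ is at least $C^{-1}j^{1/4}$. So for large $C'$ the operator
$(G+C')^{-1}$ is compact, with singular values $O(j^{-1/4})$. By \eqref{thin} we can choose
$C'$ so that its numerical range lies in a sector of opening $\pi/5$.

Finally we use \cite[Chapter V, Theorem 6.1]{GK}: a compact operator whose numerical range
lies in a sector of opening $\pi/s$, $s\geq1$, and whose singular values are $o(j^{-1/s})$,
has a complete system of generalized eigenvectors. We apply it with $s=5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The statements about $G$ have been proved above.

\noindent\textbf{Part 1.}
Let $u_\nu$ be a quasimode which converges in $L^2$ to $u$. By Lemma \ref{lapriori},
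$u\in E$. We show that $u\in D(\cG)$ and that
\begin{equation}\label{limit}
\sqrt\nu\,\langle Au_\nu,v\rangle\longrightarrow\cG(u,v)\qquad
\text{for every polynomial }v\in E .
\end{equation}
By \eqref{Ub}, along a subsequence the profiles $U_\nu$ converge weakly in
$L^2(\partial\Omega;H^2(0,L))$ for every $L$. The limit $U$ vanishes at $y=0$, and
$\partial_yU\in L^2((0,\infty)\times\partial\Omega)$. By \eqref{mom} the pressures converge
to $\fp(u)$ in $H^1(\Omega)$. Lemma \ref{lek} and \eqref{trace} show that $U$ is tangent
and that
\[
i\partial_y^2U^\pm+\kappa_\pm U^\pm=\kappa_\pm u^\pm .
\]
For almost every $x'$ we have $\kappa_\pm\neq0$. The only solution with $U|_{y=0}=0$ and
$\partial_yU\in L^2$ is then Ekman's profile $U^\pm=(1-e^{-\omega_\pm y})u^\pm$. It follows
that
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_{\partial\Omega}|\partial_yU|^2\,dS\,dy
=\frac1{\sqrt2}\sum_\pm\int_{\partial\Omega}|\kappa_\pm|^{1/2}|u^\pm|^2\,dS=\Re\cG(u,u).
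\end{equation}
So $u\in D(\cG)$. Moreover
\[
-\sqrt\nu\,\partial_\bn u_\nu=\partial_yU_\nu|_{y=0}\rightharpoonup\omega_+u^++\omega_-u^-
\qquad\text{in }L^2(\partial\Omega).
\]
Since $\sqrt\nu\,\|\nabla u_\nu\|\to0$, formula \eqref{ibp} gives \eqref{limit}. The limit
does not depend on the subsequence.

\noindent\textbf{Part 2.}
Put
\[
B_\nu=i\nu^{-1/2}(P(\nu)-\lambda),\qquad T_\nu=(B_\nu+1)^{-1},\qquad T=(G+1)^{-1}\Pi .
\]
The operator $B_\nu$ is maximal accretive, so $\|T_\nu\|\leq1$. Let $h_\nu\rightharpoonup h$
in $\cH_m$ along a sequence $\nu\to0$. Then $u_\nu=T_\nu h_\nu$ is a quasimode with
$\lambda_\nu=\lambda$. By Proposition \ref{pcomp} it is precompact. Let $u$ be a limit
point. For polynomial $v\in E$ we have
\[
\sqrt\nu\,\langle Au_\nu,v\rangle+\langle u_\nu,v\rangle=\langle h_\nu,v\rangle .
\]
By \eqref{limit}, $\cG(u,v)+\langle u,v\rangle=\langle h,v\rangle$. These $v$ form a core,
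so $u=Th$. Thus $T_\nu h_\nu\to Th$. Since $T$ is compact, $Th_\nu\to Th$ as well. Every
bounded sequence has a weakly convergent subsequence, so $\|T_\nu-T\|\to0$.

Statement (1) now follows from $(B_\nu-g)^{-1}=T_\nu(1-(g+1)T_\nu)^{-1}$. A number
$\lambda-i\sqrt\nu\,g$ is an eigenvalue of $P(\nu)$ exactly when $(g+1)^{-1}$ is an
eigenvalue of $T_\nu$, and the Riesz projections are the same. Nonzero eigenvalues of
compact operators, with their algebraic multiplicities and Riesz projections, are
continuous in the operator norm \cite[Chapter IV, \S3]{Ka}. This gives (2).

\noindent\textbf{Part 3.}
Let $z_\nu$ be as in (3), with normalized eigenfunctions $u_\nu$. They form a quasimode
with $\lambda_\nu=\Re z_\nu$. By Proposition \ref{pcomp}, every subsequence has a further
subsequence which converges to some $u\in E$ with $\|u\|=1$. Choose a polynomial $v\in E$
with $\langle u,v\rangle\neq0$. Then
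\[
\nu^{-1/2}(z_\nu-\lambda)\langle u_\nu,v\rangle=-i\sqrt\nu\,\langle Au_\nu,v\rangle ,
\]
and the right side converges by \eqref{limit}. Hence $z_\nu-\lambda=O(\sqrt\nu)$.
\end{proof}

\noindent\textbf{Remarks.}
1. Lemmas \ref{lapriori} and \ref{lek} hold in any smooth bounded container, on the whole
of $\cH$. Suppose that $\ker(P-\lambda)$ is finite dimensional and consists of
$C^1(\overline\Omega)$ fields. Then Part 1 applies to weak limits, and gives
$T_\nu h\rightharpoonup Th$. The identity
$\sqrt\nu\|\nabla u_\nu\|^2+\|u_\nu\|^2=\Re\langle h,u_\nu\rangle$, together with
\eqref{energy} and lower semicontinuity, shows that this convergence is strong. Strong
convergence does not locate eigenvalues. That requires Proposition \ref{pcomp}.

\noindent
2. The passage from compactness of quasimodes to a resolvent bound is familiar from the
theory of enhanced dissipation, see \cite{Wei}. There the compactness comes from a bound on
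$\|\nabla u\|$. No such bound is available at the scale $\sqrt\nu$.

\section{Proof of Theorem \ref{t2}}\label{pf2}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\sigma=\cos\theta_\lambda\neq0$ satisfy \eqref{disp} for some $n$. If $\lambda$ is
exceptional, then $2\sigma=\zeta+\zeta^{-1}$, where $\zeta$ is a primitive $4r$-th root of
unity and $r>1$ is odd.

\noindent\textbf{Part 1.}
Let $m=0$. Then \eqref{disp} says that $\rP_n'(\sigma)=0$. By the explicit formula for
$\rP_n$, this is equivalent to
\begin{equation}\label{two}
\sum_{0\leq2k\leq n-1}(-1)^k\binom{n-1}{2k}
\frac{(2k-1)!!\,(2n-2k-1)!!}{(2n-1)!!}\,\sigma^{-2k}=0 .
\end{equation}
Suppose that $\lambda$ is exceptional. The number $-\zeta^2$ is a primitive $r$-th root of
unity, so $1+\zeta^2$ divides $r$ in the ring of algebraic integers. Hence
$2\sigma=\zeta^{-1}(1+\zeta^2)$ is a unit at every prime of $\mathbb Q(\zeta)$ above $2$.
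At such a prime $\sigma^{-1}$ has positive valuation. The coefficients in \eqref{two} have
odd denominators, and the term $k=0$ equals $1$. So the sum is $1$ modulo that prime, which
is a contradiction.

\noindent\textbf{Part 2.}
Let $m\neq0$. Write $L_n(x)=(1-x^2)^{|m|/2}R_n(x)$. Here $R_n$ is a polynomial of degree
$n-|m|$ with rational coefficients, which is even or odd and has simple zeros. Equation
\eqref{disp} becomes
\begin{equation}\label{rat}
(1-\sigma^2)R_n'(\sigma)-|m|\sigma R_n(\sigma)=-m\rho(\theta_\lambda)R_n(\sigma).
\end{equation}
In particular $R_n(\sigma)\neq0$, since otherwise $\sigma$ would be a double zero.

In the ball $\rho=1$, so \eqref{rat} is a polynomial equation over $\mathbb Q$. Suppose
that $\lambda$ is exceptional. Then $-\zeta$ is also a primitive $4r$-th root of unity, so
$-\sigma$ is a Galois conjugate of $\sigma$ and also solves \eqref{rat}. The two sides of
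\eqref{rat} have opposite parities, so both vanish at $\sigma$. This contradicts
$R_n(\sigma)\neq0$.

\noindent\textbf{Part 3.}
Let $m\neq0$ and let $c$ be transcendental. If $\sigma$ were algebraic, \eqref{rat} would
show that $\rho(\theta_\lambda)^2=\sigma^2+c^2(1-\sigma^2)$ is algebraic, and then $c$
would be algebraic. So $\sigma$ is transcendental, and $\theta_\lambda/\pi$ is irrational.

Suppose that \eqref{rat} holds for two indices $n\neq n'$. Then $\sigma$ is a zero of
$R_n'R_{n'}-R_nR_{n'}'$. This polynomial has rational coefficients, and it is nonzero
because $R_n$ and $R_{n'}$ have different degrees. That is impossible, so $\lambda$ is
simple by Proposition \ref{basis}.
\end{proof}

\end{document}
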